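\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[DIV=10]{typearea}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
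\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}_\infty}
\newcommand{\Mloc}{\mathcal{M}_{\mathrm{loc}}}
\newcommand{\Wmot}{W_{\mathrm{mot}}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof that every motive is the motive of a category]{A short proof that every motive is the motive of a stable $\infty$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

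\begin{abstract}
Ramzi, Sosnilo and Winges proved that inverting the motivic equivalences in $\mathrm{Cat}^{\mathrm{perf}}_\infty$ yields the universal finitary localizing invariant. We give a short proof of their theorem which needs no theory of cofibration categories, no cardinality estimates and no spectral algebraic geometry. We construct motives as a Bousfield localization of presheaves of spaces, so that each motive is canonically a colimit of motives of categories. A small object argument then realizes this colimit by a single category.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic K-theory and topological Hochschild homology both factor through a universal invariant $\Catp \to \Mloc$ of small idempotent complete stable $\infty$-categories. It was constructed by Blumberg, Gepner and Tabuada \cite{BGT}, following work of Tabuada on dg categories \cite{Tab}. Its target is built from presheaves of spectra, and the construction gives no reason to expect that a general object comes from a category. Ramzi, Sosnilo and Winges \cite{RSW25} showed that it does, and that $\Mloc$ arises from $\Catp$ simply by inverting a class of functors. The purpose of this paper is to give a short proof of their theorem.

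We begin with the terminology.

\begin{defn}
A {\bf Karoubi sequence} is a cofiber sequence $\sA \to \sB \to \sB/\sA$ in $\Catp$ whose first functor is fully faithful. Let $\sX$ be a stable $\infty$-category. A functor $E : \Catp \to \sX$ is a {\bf localizing invariant} if $E(0) \simeq 0$ and $E$ carries Karoubi sequences to fiber sequences. A functor is {\bf finitary} if it commutes with filtered colimits. The finitary localizing invariants with values in $\sX$ form an $\infty$-category $\Fun^{\mathrm{loc},\mathrm{fin}}(\Catp,\sX)$.
\end{defn}

\begin{defn}
A morphism of $\Catp$ is a {\bf motivic equivalence} if it is inverted by all finitary localizing invariants with values in all stable $\infty$-categories. We write $\Wmot$ for the class of these morphisms.
\end{defn}

\begin{thm}[{\cite[Theorem~1.5]{RSW25}}]\label{thm:main}
Let $\gamma : \Catp \to \Mloc := \Catp[\Wmot^{-1}]$ be the Dwyer--Kan localization at the motivic equivalences.
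\begin{enumerate}
\item The $\infty$-category $\Mloc$ is locally small, stable and presentable.
\item The tensor product of $\Catp$ descends to a symmetric monoidal structure on $\Mloc$ for which $\gamma$ is symmetric monoidal.
\item The functor $\gamma$ is a finitary localizing invariant, and
\[ \gamma^* : \Fun^{\mathrm L}(\Mloc,\sX) \to \Fun^{\mathrm{loc},\mathrm{fin}}(\Catp,\sX) \]
is an equivalence for each stable presentable $\infty$-category $\sX$.
\end{enumerate}
\end{thm}

The proof in \cite{RSW25} starts from the localization and shows that it has the required properties. Colimits in the localization come from Cisinski's theory of categories of cofibrant objects and its calculus of fractions. Presentability comes from exhausting $\Catp$ by $\kappa$-compact objects for countably closed cardinals $\kappa$. Stability comes from the Grayson construction, which is studied there by means of spectral stacks.

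We argue in the opposite direction. We first construct a universal invariant $\sU : \Catp \to \sM$ with presentable target, and then show that $\sU$ is a localization. There are three steps.
\begin{enumerate}
\item In Section~\ref{sec:desuspension} we desuspend the motive of $\Spt^\omega$, using presheaves on an ordinary category with objects $0,1,2,\dots$ and at most two arrows between any two of them.
\item In Section~\ref{sec:dense} we use this desuspension to construct $\sM$ as a Bousfield localization of presheaves of \emph{spaces}, with no stabilization. Consequently $\sU$ is dense: a motive $m$ is the colimit of the motives $\sU(\sA)$ which map to it.
\item In Section~\ref{sec:localization} we replace this diagram of categories $\sA$ by one whose colimit is preserved by $\sU$. The colimit is a category with motive $m$. It comes with a cocone, and this cocone is enough to verify the universal property of a localization.
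\end{enumerate}
We never compute a mapping space or construct a colimit in $\Catp[\Wmot^{-1}]$, and the question of its size does not arise. The passage through density in the last two steps is the main new point.

\subsection{Relation to earlier work}
The three lemmas of Section~\ref{sec:prelim} are not new, and we include their proofs for completeness. They appear in \cite[Lemma~2.7, Proposition~2.8 and Lemma~4.1]{RSW25}. The factorization in Lemma~\ref{lem:factor} comes from \cite[Proposition~3.7]{RSW24} and uses the lax pullbacks of Tamme \cite{Tam}.

The idea of deducing stability from a categorical desuspension is also taken from \cite{RSW25}. Our desuspension is a variant of Grayson's binary complexes \cite{Gra}, which were adapted to stable $\infty$-categories by Kasprowski and Winges \cite{KW}. In particular, Lemma~\ref{lem:free} and Proposition~\ref{prop:theta} correspond to \cite[Lemma~3.10 and Theorem~1.1]{KW}. What we add is a presentation in which the relevant quotient can be read off from a sequential colimit. Resolving a category by a directed one is a familiar device, used for instance by Efimov \cite{Efi}.

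Lemma~\ref{lem:weak} is the unstable part of the construction in \cite{BGT}. Lemma~\ref{lem:replace} is a form of the usual cofibrant replacement of diagrams, and Proposition~\ref{prop:terminal} plays the role of an approximation theorem; compare \cite[Sections~7.6 and~7.9]{Cis}. None of the results mentioned in this subsection is used without proof.

Theorem~\ref{thm:main} has been extended to the equivariant setting by Hilman and Ramzi \cite{HR}, who take \cite{RSW25} as their model. The version for dualizable categories is described in terms of the same kind of cofibration structure in \cite[Section~7]{MN}. We are not aware of an earlier proof along different lines. We do not discuss the further results of \cite{RSW25} on $\aleph_1$-finitary invariants.

\subsection{Notation}
\begin{itemize}
\item We write $\Spt$ for spectra, $\Spt^\omega$ for finite spectra, $\bS$ for the sphere spectrum and $\PSh(\sK)$ for presheaves of spaces on $\sK$. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$.
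\item For an exact functor $f$ we write $f_! \dashv f^*$ for the induced adjunction on ind-completions. We identify an object $x \in \sA$ with the exact functor $\Spt^\omega \to \sA$ sending $\bS$ to $x$.
\item An $\infty$-category is {\bf cocomplete} if it has small colimits; it need not be locally small. The symbol $\Fun^{\mathrm L}$ denotes functors preserving small colimits. Dwyer--Kan localizations of large $\infty$-categories are formed in a larger universe.
\end{itemize}

\subsection{Standard facts}
Besides basic higher category theory, we use the following.
\begin{enumerate}[label={(S\arabic*)}]
\item\label{S:cat} The $\infty$-category $\Catp$ is compactly generated and semiadditive. Its limits and filtered colimits are computed on underlying $\infty$-categories, and its coproducts consist of finitely supported tuples. Its tensor product preserves colimits in each variable and satisfies $\Ind(\sA \otimes \sB) \simeq \Ind(\sA) \otimes \Ind(\sB)$. See \cite[Section~3.1 and Corollary~4.25]{BGT} and \cite[Section~1.1.4]{HA}.
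\item\label{S:quot} For a Karoubi sequence $\sA \to \sB \xrightarrow{q} \sB/\sA$, the functor $q_!$ has kernel $\Ind(\sA)$ and $q^*$ is fully faithful. Hence $\map(x,z) \to \map(q_!x,q_!z)$ is an equivalence for $x \in \sB$ and $z \in \Ind(\sB)$ whenever $x$ is left orthogonal to $\sA$ or $z$ is right orthogonal to $\sA$. An exact functor with a fully faithful right adjoint is the quotient by its kernel. See \cite[Section~5]{BGT} and \cite[Section~I.3]{NS}.
\item\label{S:pres} For small $\sK$ and cocomplete $\sX$, functors $\sK \to \sX$ are equivalent to finitary functors $\Ind(\sK) \to \sX$, and also to colimit-preserving functors $\PSh(\sK) \to \sX$. The Bousfield localization of a presentable $\infty$-category $\sY$ at a small set $S$ of maps is presentable, and colimit-preserving functors from it to $\sX$ are equivalent to colimit-preserving functors $\sY \to \sX$ inverting $S$. See \cite[5.1.5.6, 5.3.5.10, 5.2.7.12 and 5.5.4.15]{HTT}.
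\item\label{S:loc} Dwyer--Kan localizations are essentially surjective and cofinal. Every small $\infty$-category is a Dwyer--Kan localization of a small ordinary category, namely of its category of simplices. See \cite[Propositions~7.1.10 and~7.3.15]{Cis}.
\item\label{S:mon} If a class of maps in a symmetric monoidal $\infty$-category is stable under tensoring with objects, then the Dwyer--Kan localization at this class inherits a symmetric monoidal structure for which the localization functor is symmetric monoidal \cite[Proposition~A.5]{NS}.
\end{enumerate}

\section{Pushouts and factorizations in \texorpdfstring{$\Catp$}{Catperf}}\label{sec:prelim}

\begin{lem}\label{lem:pushout}
A finitary localizing invariant $E$ preserves pushouts along fully faithful functors and small coproducts.
\end{lem}
\begin{proof}
Let $i' : \sA' \to \sB'$ be the pushout of a fully faithful functor $i : \sA \to \sB$ along $f : \sA \to \sA'$. Since $\Ind(-) \simeq \Fun^{\mathrm{ex}}((-)^\op,\Spt)$, restriction gives an equivalence
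\[ \Ind(\sB') \simeq \Ind(\sB) \times_{\Ind(\sA)} \Ind(\sA') \]
under which $i'^*$ is the second projection. Let $x \in \Ind(\sA')$. As $i^*i_! \simeq \id$, the pair $(i_!f^*x,x)$ is an object of this pullback. Its mapping space to an object $(z,x')$ is
\[ \Map(i_!f^*x,z) \times_{\Map(f^*x,\,i^*z)} \Map(x,x') \simeq \Map(x,x'). \]
Therefore $i'_!x \simeq (i_!f^*x,x)$ and the unit $x \to i'^*i'_!x$ is an equivalence, so $i'$ is fully faithful. Now $\sB/\sA \simeq \sB'/\sA'$ shows that $\Cofib E(i) \to \Cofib E(i')$ is an equivalence. Since the target of $E$ is stable, $E$ preserves the pushout.

Taking $\sA = 0$ shows that $E$ preserves finite coproducts. Arbitrary coproducts are filtered colimits of finite ones.
\end{proof}

\begin{lem}\label{lem:factor}
Every morphism $f : \sA \to \sB$ of $\Catp$ is a composite $\sA \xrightarrow{i} \sZ \xrightarrow{r} \sB$ in which $i$ is fully faithful and $r$ is a motivic equivalence.
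\end{lem}
\begin{proof}
Let $\widehat\sA \subseteq \Ind(\sA)$ consist of the $\aleph_1$-compact objects. Let $\sZ \in \Catp$ be the $\infty$-category of triples $(b,x,\phi)$ with $b \in \sB$, $x \in \widehat\sA$ and $\phi : b \to f_!x$. Its mapping spectra are
\[ \map\big((b,x,\phi),(b',x',\phi')\big) \simeq \map(b,b') \times_{\map(b,f_!x')} \map(x,x'). \]
Put $i(a) = (fa,a,\id)$ and $r(b,x,\phi) = b$. The formula shows that $i$ is fully faithful and that $b \mapsto (b,0,0)$ is a fully faithful right adjoint of $r$. The kernel of $r$ is $\widehat\sA$, so $\widehat\sA \to \sZ \to \sB$ is a Karoubi sequence.

It remains to see that $E(\widehat\sA) \simeq 0$ for each finitary localizing invariant $E$. The endofunctor $s(x) = \bigoplus_{\bN} x$ of $\widehat\sA$ satisfies $\id \oplus s \simeq s$. Since $E$ preserves finite coproducts, we get $\id + E(s) \simeq E(s)$, and so the identity of $E(\widehat\sA)$ is null.
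\end{proof}

\begin{lem}\label{lem:tensor}
For every $\sA \in \Catp$, the functor $- \otimes \sA$ preserves Karoubi sequences and motivic equivalences.
\end{lem}
\begin{proof}
If $i$ is fully faithful, then $i_! \dashv i^*$ is an adjunction of colimit-preserving functors with invertible unit. This remains so after tensoring with $\Ind(\sA)$, so $i \otimes \sA$ is fully faithful. As $- \otimes \sA$ preserves colimits, it preserves Karoubi sequences. Hence $E(- \otimes \sA)$ is a finitary localizing invariant if $E$ is, which gives the second claim.
\end{proof}

\section{Desuspending the unit}\label{sec:desuspension}

The diagonal $\Spt^\omega \to \Spt^\omega \times \Spt^\omega$ has an image which generates the target as a thick subcategory. On any localizing invariant $E$ it induces a map with fiber $\Omega E(\Spt^\omega)$. To gain access to this fiber, we replace the diagonal by a quotient functor.

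\begin{cons}\label{cons:F}
Let $I$ be the ordinary category with objects $0,1,2,\dots$ and
\[ I(n,k) = \begin{cases} \{t,p\} & \text{if } n<k,\\ \{\id\} & \text{if } n=k,\\ \varnothing & \text{if } n>k. \end{cases} \]
The composite of two non-identity arrows is $t$ if both are $t$, and $p$ otherwise. Put $\sF := \Fun(I^\op,\Spt)^\omega$. As a thick subcategory it is generated by the objects $e_n := \Sigma^\infty_+ I(-,n)$, and
\[ \map(e_n,e_k) \simeq \Sigma^\infty_+ I(n,k). \]

Put $\sQ := \Spt^\omega \times \Spt^\omega$ and $X := (\bS,\bS) \in \sQ$. There is a functor from $I$ to pairs of pointed sets which sends every object to $(S^0,S^0)$, every $t$ to $(\id,\id)$ and every $p$ to $(\id,0)$. Composing with $\Sigma^\infty$ and extending, we obtain an exact functor
\[ \pi : \sF \to \sQ, \qquad \pi(e_n) = X. \]
Let $\sN$ be the kernel of $\pi$. For $n \ge 1$ the object
\[ c_n := \Cofib(t : e_{n-1} \to e_n) \]
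lies in $\sN$. These objects define an exact functor
\[ c : \sP := \bigoplus_{n \ge 1} \Spt^\omega \to \sN. \]
\end{cons}

\begin{lem}\label{lem:karoubi}
The sequence $\sN \to \sF \xrightarrow{\pi} \sQ$ is a Karoubi sequence.
\end{lem}
\begin{proof}
For $n<k$, the map $\map(e_n,e_k) \to \map(X,X)$ induced by $\pi$ is the endomorphism of $\bS \oplus \bS$ with columns $(1,1)$ and $(1,0)$. It is therefore an equivalence. Let $e_\infty \in \Ind(\sF)$ be the colimit of $e_0 \xrightarrow{t} e_1 \xrightarrow{t} \cdots$, so that $\pi_!e_\infty \simeq X$. Passing to the colimit over $k$, we see that
\begin{equation}\label{eq:telescope}
\map(x,e_\infty) \to \map(\pi x,\pi_!e_\infty)
\end{equation}
is an equivalence for $x = e_n$, and hence for all $x \in \sF$. In particular, $e_\infty$ is right orthogonal to $\sN$.

Write $q : \sF \to \sF/\sN$ for the quotient functor. It inverts each $t : e_{k-1} \to e_k$, so $qe_k \simeq q_!e_\infty$. By \ref{S:quot} we have
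\[ \map(x,e_\infty) \xrightarrow{\ \sim\ } \map(qx,q_!e_\infty) \simeq \map(qx,qe_k). \]
Comparing with \eqref{eq:telescope}, we find that $\map(qx,qe_k) \to \map(\pi x,\pi e_k)$ is an equivalence. Since the $qe_k$ generate $\sF/\sN$, the functor $\sF/\sN \to \sQ$ is fully faithful. Its image is a thick subcategory containing $X$, which is all of $\sQ$.
\end{proof}

\begin{lem}\label{lem:free}
The functor $(e_0,c) : \Spt^\omega \oplus \sP \to \sF$ is a motivic equivalence.
\end{lem}
\begin{proof}
Put $c_0 := e_0$. Let $\sF_n$ be the thick subcategory generated by $e_0,\dots,e_n$, with $\sF_{-1} = 0$. The object $e_n$ is left orthogonal to $\sF_{n-1}$ and has endomorphism spectrum $\bS$. So by \ref{S:quot} it defines an equivalence $\Spt^\omega \simeq \sF_n/\sF_{n-1}$. In this quotient $c_n$ is equivalent to $e_n$. Thus the objects $c_k$ define a map of Karoubi sequences
\[\begin{tikzcd}
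\bigoplus_{0 \le k<n} \Spt^\omega \ar[r]\ar[d] & \bigoplus_{0 \le k \le n} \Spt^\omega \ar[r]\ar[d] & \Spt^\omega \ar[d,"\simeq"] \\
\sF_{n-1} \ar[r] & \sF_n \ar[r] & \sF_n/\sF_{n-1}.
\end{tikzcd}\]
By induction, the middle vertical functor is a motivic equivalence for all $n$. Now take the colimit over $n$.
\end{proof}

For a finitary localizing invariant $E$, put
\[ \Gamma_E := \Cofib\big(E(c) : E(\sP) \to E(\sN)\big) \]
and consider the composite
\begin{equation}\label{eq:theta}
\theta_E : E(\Spt^\omega) \xrightarrow{E(\id,0)} E(\sQ) \xrightarrow{\ \partial\ } \Sigma E(\sN) \to \Sigma\Gamma_E,
\end{equation}
where $\partial$ is the boundary map provided by Lemma~\ref{lem:karoubi}.

\begin{prop}\label{prop:theta}
The map $\theta_E$ is an equivalence for every finitary localizing invariant $E$.
\end{prop}
\begin{proof}
Dividing the first two terms of the cofiber sequence $E(\sN) \to E(\sF) \to E(\sQ)$ by $E(\sP)$ and rotating, we obtain a cofiber sequence
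\[ \Cofib\big(E(\sP) \to E(\sF)\big) \to E(\sQ) \to \Sigma\Gamma_E \]
whose second map is the one in \eqref{eq:theta}. By Lemma~\ref{lem:free}, the object $e_0$ identifies the first term with $E(\Spt^\omega)$. Since $\pi(e_0) = (\bS,\bS)$, the first map becomes the diagonal of $E(\Spt^\omega)$. The inclusion of the first summand induces an equivalence onto the cofiber of the diagonal.
\end{proof}

\section{Motives as presheaves of spaces}\label{sec:dense}

Let $\sG \subseteq \Catp$ be the full subcategory of compact objects, and let $y : \Catp \to \PSh(\sG)$ be the restricted Yoneda embedding. The functor $y$ is finitary and $\Catp \simeq \Ind(\sG)$. By \ref{S:pres}, restriction along $y$ identifies $\Fun^{\mathrm L}(\PSh(\sG),\sX)$ with the finitary functors $\Catp \to \sX$ for every cocomplete $\sX$. Our goal is to obtain the universal invariant from $y$ by Bousfield localization alone.

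\begin{defn}
A functor from $\Catp$ to a cocomplete $\infty$-category is {\bf weakly localizing} if it is finitary, sends $0$ to an initial object, and sends each Karoubi sequence, viewed as a square with one corner $0$, to a pushout square.
\end{defn}

If the target is stable, these are exactly the finitary localizing invariants.

\begin{lem}\label{lem:weak}
There is a Bousfield localization $L_0 : \PSh(\sG) \to \sM_0$ with pointed presentable target such that, for every cocomplete $\sX$, restriction along $\sU_0 := L_0y$ identifies $\Fun^{\mathrm L}(\sM_0,\sX)$ with the weakly localizing functors $\Catp \to \sX$.
\end{lem}
\begin{proof}
Localize at $\varnothing \to y(0)$ and at the maps
\[ y(\sB) \sqcup_{y(\sA)} y(0) \to y(\sB/\sA), \]
where $\sB$ is compact and $\sA \subseteq \sB$ is a thick subcategory. Up to equivalence these maps form a small set. The presheaf $y(0)$ is terminal and becomes initial, so $\sM_0$ is pointed.

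For the universal property, it suffices to write an arbitrary Karoubi sequence $\sA \to \sB \to \sB/\sA$ as a filtered colimit of Karoubi sequences with compact middle term. Write $\sB \simeq \colim_j \sB_j$ as a filtered colimit of compact objects and put $\sA_j := \sA \times_\sB \sB_j$. This is a thick subcategory of $\sB_j$. Filtered colimits commute with pullbacks in a compactly generated $\infty$-category, so $\colim_j \sA_j \simeq \sA$. It follows that $\colim_j \sB_j/\sA_j \simeq \sB/\sA$.
\end{proof}

\begin{prop}\label{prop:universal}
There is a Bousfield localization $L : \PSh(\sG) \to \sM$ with stable presentable target such that $\sU := Ly$ is a finitary localizing invariant and
\[ \sU^* : \Fun^{\mathrm L}(\sM,\sX) \to \Fun^{\mathrm{loc},\mathrm{fin}}(\Catp,\sX) \]
is an equivalence for every cocomplete stable $\sX$.
\end{prop}
\begin{proof}
The definitions of $\Gamma_E$ and $\theta_E$ involve only cofibers. So they make sense, naturally in $E$, for all weakly localizing functors $E$ with pointed target. By Lemma~\ref{lem:tensor} we may apply them to $E = \sU_0(- \otimes \sA)$, which gives maps
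\[ \sU_0(\sA) \to \Sigma\Cofib\big(\sU_0(\sP \otimes \sA) \to \sU_0(\sN \otimes \sA)\big) \]
natural in $\sA$. The cofiber on the right is a weakly localizing functor of $\sA$, again by Lemma~\ref{lem:tensor}. Hence Lemma~\ref{lem:weak} produces a colimit-preserving functor $T : \sM_0 \to \sM_0$ and a natural transformation
\[ \theta : \id \to \Sigma T. \]
Let $\lambda : \sM_0 \to \sM$ be the Bousfield localization at the small set of maps
\[ S := \{\, T^n(\theta_{\sU_0(\sA)}) \mid n \ge 0,\ \sA \in \sG \,\}, \]
and put $L := \lambda L_0$.

We claim that the pointed presentable $\infty$-category $\sM$ is stable. Since $T(S) \subseteq S$, the functor $T$ descends to a colimit-preserving endofunctor $\overline T$ of $\sM$. The transformation $\lambda\theta : \lambda \to \Sigma\overline T\lambda$ is invertible on the objects $\sU_0(\sA)$ with $\sA \in \sG$. These generate $\sM_0$ under colimits, so $\lambda\theta$ is invertible and $\Sigma\overline T \simeq \id$. Moreover $\overline T\Sigma \simeq \Sigma\overline T$, because $\overline T$ preserves colimits. Thus suspension is an equivalence on $\sM$, which implies stability \cite[Corollary~1.4.2.27]{HA}. In particular, the weakly localizing functor $\sU = \lambda\sU_0$ is a finitary localizing invariant.

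By Lemma~\ref{lem:weak} and \ref{S:pres}, it remains to show that every colimit-preserving functor $H : \sM_0 \to \sX$ with $\sX$ stable inverts $S$. But $HT^n(\theta_{\sU_0(\sA)})$ is the map $\theta_E$ for the finitary localizing invariant $E = HT^n\sU_0(- \otimes \sA)$. It is an equivalence by Proposition~\ref{prop:theta}.
\end{proof}

\begin{cor}\label{cor:detect}
A morphism of $\Catp$ is a motivic equivalence if and only if $\sU$ inverts it.
\end{cor}
\begin{proof}
Motivic equivalences are inverted by $\sU$ by definition. Conversely, let $E$ be a finitary localizing invariant with values in an arbitrary stable $\infty$-category $\sX$. For $x \in \sX$, view $\map_\sX(E(-),x)$ as a functor to the opposite of the $\infty$-category of spectra in a sufficiently large universe. It is a finitary localizing invariant with cocomplete stable target, so it factors through $\sU$. By the Yoneda lemma, $E$ inverts every map which $\sU$ inverts.
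\end{proof}

The benefit of having used presheaves of spaces is the following density statement.

\begin{cor}\label{cor:dense}
Let $\sH \subseteq \Catp$ be a small full subcategory containing $\sG$. For every $m \in \sM$, the canonical map
\[ \colim_{(\sA,\ \sU(\sA) \to m) \,\in\, \sH \times_\sM \sM_{/m}} \sU(\sA) \longrightarrow m \]
is an equivalence.
\end{cor}
\begin{proof}
The restriction functor $\PSh(\sH) \to \PSh(\sG)$ has a fully faithful right adjoint, given by right Kan extension. Its composite with $L$ therefore has a fully faithful right adjoint as well. This composite is the colimit-preserving extension of $\sU|_\sH$, so its right adjoint is $m \mapsto \Map(\sU(-),m)$. The map in the statement is the counit of this adjunction.
\end{proof}

\section{Inverting the motivic equivalences}\label{sec:localization}

We now show that $\sU$ is a Dwyer--Kan localization. The functor $\sU$ does not preserve all colimits, but every diagram indexed by an ordinary category can be corrected so that it does.

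\begin{lem}\label{lem:replace}
Let $J$ be a small ordinary category and let $D : J \to \Catp$ be a diagram. There is a pointwise motivic equivalence $D' \to D$ such that $\sU$ preserves the colimit of $D'$.
\end{lem}
\begin{proof}
Call a diagram $J \to \Catp$ \emph{good} if $\sU$ preserves its colimit. By Lemma~\ref{lem:pushout} and since $\sU$ is finitary, good diagrams are closed under coproducts and filtered colimits. For $j \in J$, evaluation at $j$ has a left adjoint $j_!$, given by
\[ (j_!\sA)(k) = \bigoplus_{J(j,k)} \sA, \]
and the colimit of $j_!\sA$ is $\sA$. Since $J(j,k)$ is a set and $\sU$ preserves coproducts, we have $\sU \circ j_!\sA \simeq j_!\,\sU(\sA)$. Hence $j_!\sA$ is good.

We construct good diagrams $0 = D_0 \to D_1 \to \cdots$ over $D$. Given $D_n$, use Lemma~\ref{lem:factor} to factor each $D_n(j) \to D(j)$ into a fully faithful functor $D_n(j) \to \sZ_{n,j}$ and a motivic equivalence $\sZ_{n,j} \to D(j)$. Define $D_{n+1}$ by the following pushout of diagrams over $D$:
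\[\begin{tikzcd}
\bigoplus_{j} j_!\,D_n(j) \ar[r]\ar[d] & D_n \ar[d] \\
\bigoplus_{j} j_!\,\sZ_{n,j} \ar[r] & D_{n+1}.
\end{tikzcd}\]
Coproducts of fully faithful functors are fully faithful. So the left vertical map is fully faithful at each object of $J$, and also after taking the colimit over $J$. By Lemma~\ref{lem:pushout}, both $\colim_J \sU(-)$ and $\sU(\colim_J -)$ send this square to a pushout. Three of its corners are good, and therefore so is $D_{n+1}$.

It follows that $D' := \colim_n D_n$ is good. For each $j$, the transition maps factor as $D_n(j) \to \sZ_{n,j} \to D_{n+1}(j)$ over $D(j)$. Hence $D'(j) \simeq \colim_n \sZ_{n,j}$ over $D(j)$. Since $\sU$ is finitary and inverts each $\sZ_{n,j} \to D(j)$, it inverts $D'(j) \to D(j)$. This map is thus a motivic equivalence by Corollary~\ref{cor:detect}.
\end{proof}

\begin{defn}
For $m \in \sM$, let
\[ \sE_m := \Catp \times_\sM \sM_{/m} \]
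be the $\infty$-category of pairs $(\sA,\sU(\sA) \to m)$. Such a pair is a {\bf model} of $m$ if the map $\sU(\sA) \to m$ is an equivalence. We write $\ell : \sE_m \to \sL_m$ for the Dwyer--Kan localization at the class $W$ of maps whose underlying functor is a motivic equivalence.
\end{defn}

By Corollary~\ref{cor:detect}, every map between models lies in $W$.

\begin{prop}\label{prop:terminal}
Every $m \in \sM$ has a model, and every model of $m$ is a terminal object of $\sL_m$.
\end{prop}
\begin{proof}
Let $\sH$ be a small full subcategory of $\Catp$ containing $\sG$, and put $\sK := \sH \times_\sM \sM_{/m} \subseteq \sE_m$. Since $\sM$ is locally small, $\sK$ is essentially small. By \ref{S:loc} there is a Dwyer--Kan localization $J \to \sK$ with $J$ a small ordinary category. Denote the composite $J \to \sK \subseteq \sE_m$ by $d$, and its underlying diagram in $\Catp$ by $D$.

Choose $D' \to D$ as in Lemma~\ref{lem:replace} and put $\sB := \colim_J D'$. Composing with the structure maps to $m$ lifts $D' \to D$ to a map $d' \to d$ of diagrams in $\sE_m$. Since $J \to \sK$ is cofinal, Corollary~\ref{cor:dense} gives
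\[ \sU(\sB) \simeq \colim_J \sU D' \simeq \colim_J \sU D \simeq m. \]
This equivalence makes $\sB$ into a model $b$ of $m$, which proves the first assertion. By construction it also lifts the colimit cocone of $D'$ to $\sE_m$. We thus have natural transformations
\[ d \longleftarrow d' \longrightarrow \const_b \]
of functors $J \to \sE_m$. The left one lies pointwise in $W$. The right one lies in $W$ at each $j$ for which $d(j)$ is a model, because then $d'(j)$ is a model too. Applying $\ell$, we obtain a transformation $\ell d \to \const_{\ell b}$.

Let $\iota : \sK[W^{-1}] \to \sL_m$ be induced by the inclusion of $\sK$. The functor $J \to \sK[W^{-1}]$ is a composite of localizations, so restriction along it is fully faithful on functor categories. Hence our transformation descends to a transformation
\[ \eta : \iota \to \const_{\ell b}, \]
and $\eta_a$ is an equivalence for every model $a \in \sK$. For such an $a$ and any $x \in \sK$, naturality of $\eta$ says that the composite
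\[ \Map_{\sK[W^{-1}]}(x,a) \xrightarrow{\ \iota\ } \Map_{\sL_m}(\ell x,\ell a) \xrightarrow[\simeq]{\ \eta_a \circ -\ } \Map_{\sL_m}(\ell x,\ell b) \]
is homotopic to the constant map with value $\eta_x$. So $\Map_{\sL_m}(\ell x,\ell a)$ is nonempty and the first map is nullhomotopic.

Now fix a model $a$ and an object $x$ of $\sE_m$, and let $\sH$ vary. The $\infty$-category $\sE_m$ is the filtered union of those subcategories $\sK$ which contain $a$ and $x$. Dwyer--Kan localization commutes with this colimit by its universal property, and so
\[ \Map_{\sL_m}(\ell x,\ell a) \simeq \colim_\sK \Map_{\sK[W^{-1}]}(x,a). \]
Any map from a sphere to this nonempty space factors through one term of the filtered colimit, and is therefore nullhomotopic. Thus the space is contractible, and $\ell a$ is terminal.
\end{proof}

The main theorem is now a formal consequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
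Let $\sY$ be any $\infty$-category, and let $\Fun_{\Wmot}(\Catp,\sY)$ consist of the functors inverting $\Wmot$. We show that
\[ \sU^* : \Fun(\sM,\sY) \to \Fun_{\Wmot}(\Catp,\sY) \]
is an equivalence.

Let $G : \Catp \to \sY$ invert $\Wmot$, and let $m \in \sM$. The composite $\sE_m \to \Catp \xrightarrow{G} \sY$ factors through $\ell$. The functor $\ell$ is cofinal, and $\sL_m$ has a terminal object by Proposition~\ref{prop:terminal}. So this composite has a colimit, and its structure map at any model is an equivalence. These colimits define the pointwise left Kan extension $\sU_!G$. The component at $\sA$ of the unit $G \to \sU^*\sU_!G$ is the structure map at the model $(\sA,\id)$ of $\sU(\sA)$, so the unit is an equivalence. Thus $\sU^*$ has a fully faithful left adjoint. It is also conservative, because $\sU$ is essentially surjective by Proposition~\ref{prop:terminal}. Hence $\sU^*$ is an equivalence.

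We conclude that there is an equivalence $\Mloc \simeq \sM$ which identifies $\gamma$ with $\sU$. Assertions (1) and (3) are now Proposition~\ref{prop:universal}, and assertion (2) follows from Lemma~\ref{lem:tensor} and \ref{S:mon}.
\end{proof}

\end{document}
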